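# Exotic staircases for a free discontinuity problem, and their appearance in the Perona-Malik model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study entire local minimizers of a functional that charges each jump with a power $\theta\in[0,1)$ of its height and penalizes the distance from a linear function. In dimension one these minimizers are staircases. In higher dimension Gobbino and Picenni found an "exotic" minimizer for $\theta=0$. They asked whether exotic minimizers exist for other exponents, whether less symmetric ones exist, and whether they occur in the Perona-Malik model from which the functional originates.

We answer these three questions in the affirmative. We also prove that zero is the only entire local minimizer when the forcing term vanishes.

The proofs combine an explicit calibration with the compactness of local minimizers, which comes from an energy estimate in nested balls.

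**MSC2020:** 49Q20, 49J45, 49K10, 35B25.

**Key words:** free discontinuity problem, local minimizers, symmetry breaking, calibration, blow-up, Perona-Malik functional.

## 1 Introduction

For an open set $\Omega\subseteq\mathbb R^d$ and a function $u$ that varies only by jumps, consider the functional

$$\mathbb{JF}(\Omega,u):=\alpha\int_{J_u\cap\Omega}(u^+-u^-)^\theta\,d\mathcal H^{d-1}+\beta\int_\Omega\big(u(x)-\langle\xi,x\rangle\big)^2dx,\tag{1.1}$$

where $\theta\in[0,1)$, $\alpha,\beta>0$ and $\xi\in\mathbb R^d$. The first term favors few large jumps, while the second one forces $u$ to follow a linear *forcing term*. We are interested in *entire local minimizers*, the functions on $\mathbb R^d$ that cannot be improved by compactly supported perturbations.

*Origin of the problem.* These minimizers describe the microstructure produced by the regularized Perona-Malik functional

$$\mathbb{PMF}_\varepsilon(u):=\int_\Omega\Big\{\varepsilon^{10}|\log\varepsilon|^2|\nabla^2u|^2+\log(1+|\nabla u|^2)+\beta(u-f)^2\Big\}\,dx.\tag{1.2}$$

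In dimension one, Gobbino and Picenni [5] proved that blow-ups of minimizers of (1.2) at scale $\varepsilon|\log\varepsilon|^{1/2}$ converge to entire local minimizers of (1.1) with $\theta=1/2$, and that these are all staircases. A discrete regularization leads in the same way to $\theta=0$ (see [8]).

*Symmetry breaking.* In the later paper [6] the same authors showed that staircases remain minimizers in every dimension, but that for $\theta=0$ and $d\ge2$ there are others, which they call *exotic*. Their example consists of two staircases, shifted by half a period, that meet along a periodic curve. Section 6 of [6] lists four open problems:

1. the extension to other exponents;
2. the existence of less symmetric exotic minimizers;
3. the classification of all entire local minimizers, which is left open even for $\xi=0$;
4. whether exotic minimizers can be limits of blow-ups in the Perona-Malik model.

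To our knowledge, no exotic minimizer was known for any $\theta>0$, including the exponent $1/2$ that corresponds to (1.2).

*Our results.* We prove four theorems, all for $d\geq 2$.

- The double staircase is an entire local minimizer for every $\theta\in[0,1)$ (Theorem 2.2).
- For every $\theta\in(0,1)$, any two staircases with a sufficiently small shift are joined by an entire local minimizer (Theorem 2.4). This gives a continuum of non-congruent exotic minimizers.
- For $\theta>0$ all entire local minimizers stay at bounded distance from the forcing term. For $\xi=0$ and every $\theta$, the only one is zero (Theorem 2.5).
- Minimizers of (1.2) must have exotic blow-ups wherever $|\nabla f|$ varies along the level sets of $f$ (Theorem 2.6).

This answers the first two questions, the case $\xi=0$ of the third, and the fourth for the model (1.2). The classification for $\xi\ne0$ remains open.

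*Overview of the technique.* For the first theorem we use the calibration method of Alberti, Bouchitté and Dal Maso [1] in the form devised in [6]. As in [6], the horizontal component is the one-dimensional calibration. What is new is a vertical component that works for all exponents.

The other theorems rest on the key idea of [5]. The cost of changing boundary values grows sublinearly with the energy, so a crude energy bound improves as one passes to smaller and smaller domains. Consequently local minimizers are compact, and their limits are again local minimizers. In [5] this is used to identify all blow-ups. We use it to produce minimizers that we cannot write down.

The asymmetric minimizers are limits of almost optimal transitions on long strips. A subadditivity argument, in the spirit of concentration-compactness [7], shows that no part of the shift escapes to infinity. For (1.2) we make rigorous a principle familiar in pattern formation [4]: stripes without defects have a curl-free wave vector. The wave vector selected by the energy is proportional to $|\nabla f|^{-2/5}\nabla f$, which in general is not curl-free.

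*Structure of the paper.* Section 2 contains the statements. Sections 3 and 4 introduce the tools, namely calibrations and compactness. In Section 5 we deduce the main results from these tools, whose longer proofs are in Section 6. Section 7 lists some open problems. The appendix contains the Gamma-convergence facts that we need.

## 2 Statements

Throughout the paper $d\ge2$. A function $u:\mathbb R^d\to\mathbb R$ is a *pure jump function* if its truncations belong to $SBV_{\rm loc}$ and have zero approximate gradient (see [2]). We write $J_u$ for its jump set, $u^-<u^+$ for its traces, and $\nu$ for the unit normal pointing to the side of $u^+$. We call $u$ *admissible* if in addition (1.1) is finite on bounded sets.

An admissible $u$ is an *entire local minimizer* if $\mathbb{JF}(\Omega,u)\le\mathbb{JF}(\Omega,v)$ for every bounded open set $\Omega$ and every admissible $v$ that equals $u$ outside a compact subset of $\Omega$.

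**Definition 2.1 (Staircases and exotic minimizers).** Let $S_\tau(x):=2\lfloor(x-\tau+1)/2\rfloor+\tau$. This function depends only on the *phase* $\tau$ modulo 2. For $\xi\ne0$ set

$$H:=\left(\frac{3(1-\theta)\alpha}{(2|\xi|)^{2-\theta}\beta}\right)^{1/(3-\theta)},\qquad V:=|\xi|H.\tag{2.1}$$

The *staircases* are the functions $V S_\tau(\langle\xi,x\rangle/V)$. They are entire local minimizers by [6, Theorem 2.5]. Any other entire local minimizer is called *exotic*.

Set $\eta:=1-\theta$ and $K:=2^\theta$. When $\xi\neq0$, a rotation and the rescaling $u\mapsto u(H\,\cdot)/V$ reduce us to the *normalized parameters*

$$\alpha=1,\qquad\beta=3\eta K/4,\qquad\xi=e_1,\tag{2.2}$$

for which $H=V=1$. A minimizer in the plane remains a minimizer in $\mathbb R^d$ when it is extended as a constant in the remaining variables [6, Section 4]. We therefore state our existence results in the plane, with coordinates $(x,y)$ and parameters (2.2).

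Let $s_\theta(t):=K/2+\beta t(1-t)$. We check in Section 6.1 that $s_\theta<1$ on $[0,1]$. Let $\gamma$ be the 2-periodic function such that

$$\gamma(x)=-\int_0^{|x|}\frac{s_\theta(t)}{\sqrt{1-s_\theta(t)^2}}\,dt\qquad\forall x\in[-1,1].$$

The *bi-staircase* $\widehat S$ equals $S_0(x)$ for $y<\gamma(x)$ and $S_1(x)$ for $y>\gamma(x)$. For $\theta=0$ this is the double staircase of [6].

**Theorem 2.2 (Symmetry breaking for every exponent).** *For every $\theta\in[0,1)$ the bi-staircase is an entire local minimizer. In particular, exotic minimizers exist for all $d\ge2$, $\theta\in[0,1)$, $\alpha,\beta>0$ and $\xi\ne0$.*

**Definition 2.3 (Transitions).** An admissible $u:\mathbb R^2\to\mathbb R$ *joins $S_a$ to $S_b$* if, for almost every $x$, the value $u(x,y)$ tends to $S_a(x)$ as $y\to-\infty$ and to $S_b(x)$ as $y\to+\infty$.

**Theorem 2.4 (Asymmetric exotic minimizers).** *For every $\theta\in(0,1)$ there exists $\tau_0\in(0,1)$ such that, for every $\tau\in(0,\tau_0)$, some entire local minimizer joins $S_0$ to $S_\tau$.*

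The translations and reflections that leave (1.1) invariant preserve the distance of $b-a$ from $2\mathbb Z$. Hence these minimizers are pairwise non-congruent. Unlike $\widehat S$, they are not odd in $x$, even up to translations.

**Theorem 2.5 (Distance from the forcing term).** *Let $u$ be an entire local minimizer of (1.1).*

1. *If $\theta\in(0,1)$, then $|u(x)-\langle\xi,x\rangle|\le C$ almost everywhere, where $C$ depends only on $d,\theta,\alpha,\beta,|\xi|$.*
2. *If $\theta\in[0,1)$ and $\xi=0$, then $u=0$.*

Now we turn to (1.2), where $|\nabla^2u|$ is the Euclidean norm of the Hessian. Set $\omega:=\varepsilon|\log\varepsilon|^{1/2}$ and $\alpha_0:=16/\sqrt3$. The *blow-up* of $u_\varepsilon$ with center $x_\varepsilon$ is

$$w_\varepsilon(y):=\frac{u_\varepsilon(x_\varepsilon+\omega y)-f(x_\varepsilon)}{\omega}.\tag{2.3}$$

**Theorem 2.6 (Exotic blow-ups).** *Let $\Omega\subset\mathbb R^d$ be a bounded open set, let $f\in C^2(\Omega)\cap L^2(\Omega)$, and let $\{u_\varepsilon\}$ be any family of minimizers of (1.2) in $H^2(\Omega)$. Set*

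$$D_f:=\{x\in\Omega:\ \nabla f(x)\text{ and }\nabla^2f(x)\nabla f(x)\text{ are linearly independent}\}.$$

*Let $x_0\in\Omega\cap\overline{D_f}$ satisfy $\nabla f(x_0)\ne0$. Then there exist centers $x_\varepsilon\to x_0$ with the following properties.*

1. *Every sequence of blow-ups (2.3) with $\varepsilon\to0^+$ has a subsequence that converges in $L^1_{\rm loc}(\mathbb R^d)$.*
2. *Every limit is an exotic entire local minimizer of (1.1) with parameters $\theta=1/2$, $\alpha_0$, $\beta$ and $\xi=\nabla f(x_0)$.*

For example, if $d=2$ and $f(x)=x_1x_2$, the theorem applies at every $x_0\ne0$.

## 3 Calibration and excess

In this section the parameters are given by (2.2). For a pair $a<b$ we always write $\Delta:=b-a$ and $m:=(a+b)/2$.

*The calibration.* Set $c:=(3-\theta)K/4$ and $z_*:=(c/\beta)^{1/2}\ge1$, and define

$$\psi(z):=\int_0^z(c-\beta t^2)_+\,dt,\qquad E(a,b):=\psi(b)-\psi(a).$$

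If $[a,b]\subseteq[-z_*,z_*]$, then

$$\Delta^\theta-E(a,b)=K\,h(\Delta/2)+\beta\Delta m^2,\qquad h(t):=t^\theta-\frac{(3-\theta)t-\eta t^3}{2}.\tag{3.1}$$

The weighted arithmetic-geometric mean inequality gives $h\ge0$, with equality only at $t=1$ among positive $t$. Since $\psi$ is constant on each side of $[-z_*,z_*]$, we have $0\le E(a,b)\le\Delta^\theta$ for all $a<b$. We can thus define

$$\rho(a,b):=\sqrt{\Delta^{2\theta}-E(a,b)^2},\qquad R(\mu):=\rho\left(\mu-\tfrac12,\mu+\tfrac12\right)\quad\text{for }\mu\in[0,\tfrac12].$$

Let $T(z):=\operatorname{dist}(z,2\mathbb Z)$ and $\mu(x):=\frac12-\operatorname{dist}(x,\mathbb Z)$. Let $\pi_x(z)$ be the point of $[x-1,x+1]$ closest to $z$. The vertical component of the calibration is

$$G(x,z):=R(\mu(x))\,T(\pi_x(z)).$$

**Proposition 3.1 (Calibration inequality).** *For every $\theta\in[0,1)$, $x\in\mathbb R$ and $a<b$,*

$$|G(x,x+b)-G(x,x+a)|\le\rho(a,b).$$

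*The excess.* In the rest of this section $\theta\in(0,1)$, so that $z_*>1$. We need a slightly more coercive version of $\psi$. For $\kappa\in[0,\beta/2]$ set

$$\tilde\psi(z):=\int_0^z\big(c-\beta t^2+\kappa(|t|-1)_+^2\big)_+dt,\qquad g(a,b):=\Delta^\theta-\tilde\psi(b)+\tilde\psi(a).$$

**Lemma 3.2 (Coercivity).** *There exist $\kappa>0$, $c_0>0$ and a neighborhood $\mathcal N$ of the point $(-1,1)$ such that $g(-1,1)=0$ and*

$$g\ge c_0\big((a+1)^2+(b-1)^2\big)\ \text{ in }\mathcal N,\qquad g\ge c_0\Delta^\theta\ \text{ outside }\mathcal N.$$

*Proof.* Let first $\kappa=0$. The first inequality follows from (3.1) and $h''(1)>0$. For the second one, $g/\Delta^\theta$ is continuous and vanishes only at $(-1,1)$. It tends to 1 as $\Delta\to0$, as $\Delta\to\infty$, and as $|m|\to\infty$ with $\Delta$ bounded.

Passing to $\kappa>0$ changes $g$ by at most $C\kappa(|a+1|^3+|b-1|^3)$ in $\mathcal N$, and by at most $C\kappa\min\{\Delta,1\}$ everywhere. So both inequalities survive for small $\kappa$. ∎

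We fix such a $\kappa$ and set

$$W(z):=\beta z^2-c+\tilde\psi'(z)=\max\{\beta z^2-c,\ \kappa(|z|-1)_+^2\}.$$

The *excess* of an admissible function $u$ on $\mathbb R^d$ is the nonnegative measure

$$\operatorname{Exc}(\Omega,u):=\int_\Omega W(u-x_1)\,dx+\int_{J_u\cap\Omega}\Big\{\Delta^\theta-\big(\tilde\psi(b)-\tilde\psi(a)\big)\nu_1\Big\}\,d\mathcal H^{d-1},$$

where $(a,b)=(u^--x_1,u^+-x_1)$.

**Lemma 3.3 (Properties of the excess).**

1. *A compactly supported perturbation changes $\operatorname{Exc}$ and $\mathbb{JF}$ by the same amount. Local bounds on $\operatorname{Exc}$ imply local bounds on $\mathbb{JF}$. On open sets, $\operatorname{Exc}$ is lower semicontinuous in $L^1_{\rm loc}$.*
2. *$\operatorname{Exc}(\mathbb R^d,u)=0$ if and only if $u$ is a staircase.*

*Proof.* The chain rule gives $\operatorname{Exc}=\mathbb{JF}-c\,\mathcal L^d-D_1[\tilde\psi(u-x_1)]$ as measures. Statement (1) follows by testing with cutoff functions, because $\tilde\psi$ is bounded and $\mathbb{JF}$ is lower semicontinuous [2, Theorem 4.7].

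The excess vanishes if and only if $|u-x_1|\le1$ and, at almost every jump point, $\nu=e_1$ and $u^\pm=x_1\pm1$. In that case $u$ depends only on $x_1$, and its jumps are at distance 2 from each other. ∎

*Vertical slices.* Let now $d=2$, and let $\tilde\rho$ be defined as $\rho$, with $\tilde\psi$ in place of $\psi$. The *cost* of a pure jump function $v$ of one variable is the sum of $\tilde\rho(v^-,v^+)$ over its jumps. By the Cauchy-Schwarz inequality, the jump density of the excess is at least $\tilde\rho\,|\nu_y|$. Therefore

$$\operatorname{Exc}(I\times I',u)\ge\int_I\big(\text{cost of }y\mapsto u(x,y)-x\text{ in }I'\big)\,dx.\tag{3.2}$$

**Lemma 3.4 (Cost of leaving a step).** *For every $\lambda\in(0,1)$ there exists $\delta\in(0,\lambda)$ with the following property. Let $v$ be a pure jump function on an interval, possibly unbounded, with limits $z_1,z_2$ at the endpoints. If $|z_1|\le1-\lambda$ or $|z_2|\le1-\lambda$, then the cost of $v$ is at least $(1-\lambda)\min\{|z_2-z_1|,\delta\}^\theta$.*

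*Proof.* Consider pairs $a<b$ with at least one element in $[-1+\lambda/2,1-\lambda/2]$. Since $\tilde\psi$ is Lipschitz, $\tilde\rho\ge(1-\lambda)\Delta^\theta$ when $\Delta$ is small. For the remaining pairs, $\tilde\rho\ge g$ is bounded below by Lemma 3.2. Hence, for a suitable $\delta<\lambda/2$, all these pairs satisfy $\tilde\rho\ge(1-\lambda)\min\{\Delta,\delta\}^\theta$.

Suppose that $|z_1|\le1-\lambda$. The last inequality applies to all jumps up to and including the first exit of $v$ from $[z_1-\delta,z_1+\delta]$, or to all jumps if there is no exit. The conclusion follows because $\min\{\cdot,\delta\}^\theta$ is subadditive. ∎

*The energy of a transition.* Let $Q_N:=(-1,2N-1)\times\mathbb R$, a strip made of $N$ periods, and set

$$m_N(\tau):=\inf\{\operatorname{Exc}(Q_N,u):u\text{ joins }S_0\text{ to }S_\tau\}.$$

This sequence is superadditive, and so

$$\sigma(\tau):=\lim_{N\to\infty}m_N(\tau)/N=\sup_Nm_N(\tau)/N.$$

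The function equal to $S_0$ for $y<0$ and to $S_\tau$ for $y>0$ shows that

$$\sigma(\tau)\le(2-\tau)\tau^\theta+\tau(2-\tau)^\theta\le2\tau^\theta+2\tau\qquad\forall\tau\in(0,1].\tag{3.3}$$

**Proposition 3.5 (Dependence on the shift).** *There exist $C$ and $\epsilon_0>0$, depending only on $\theta$, such that if $\tau'\in(0,1]$ and $\epsilon:=|\tau-\tau'|/\tau'\le\epsilon_0$, then $\sigma(\tau)\le(1+C\epsilon)\,\sigma(\tau')$.*

## 4 Local minimizers

In this section the parameters are general.

**Proposition 4.1 (Universal bounds).** *Let $\theta\in(0,1)$. Every entire local minimizer satisfies*

$$\mathbb{JF}(B_1,u)+\|u\|_{L^\infty(B_1)}\le C,$$

*where $C$ depends only on $d,\theta,\alpha,\beta,|\xi|$.*

**Proposition 4.2 (Limits of almost minimizers).** *Let $\theta\in(0,1)$, and let $u_n$ be admissible functions with $\limsup_n\mathbb{JF}(B_r,u_n)<\infty$ for every $r$. Assume that no perturbation with compact support in $B_{r_n}$ lowers the energy of $u_n$ by more than $\delta_n$, where $r_n\to\infty$ and $\delta_n\to0$.*

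*Then a subsequence converges in $L^1_{\rm loc}$ to an entire local minimizer.*

The next result is the counterpart of [5, Proposition 4.6] in higher dimension. Its validity was anticipated in the introduction of [6].

**Proposition 4.3 (Limits of blow-ups).** *Let $\Omega$, $f$, $u_\varepsilon$ be as in Theorem 2.6. Let $\varepsilon_n\to0^+$, and let the centers converge to any point $x_*\in\Omega$.*

*Then a subsequence of the blow-ups (2.3) converges in $L^1_{\rm loc}$ to an entire local minimizer of (1.1) with parameters $\theta=1/2$, $\alpha_0$, $\beta$ and $\xi=\nabla f(x_*)$.*

## 5 Proofs of main results

### 5.1 Minimality of the bi-staircase (Theorem 2.2)

Let $\Omega$ be an open rectangle and let $v$ be admissible. In $\Omega$ the functions $\psi(v-x)$ and $G(x,v)$ depend only on a truncation of $v$, and hence have bounded variation. The quantity

$$\mathcal G(v):=c|\Omega|+D_x[\psi(v-x)](\Omega)+D_y[G(x,v)](\Omega)$$

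does not change under perturbations with compact support in $\Omega$. The chain rule, applied along vertical lines for the last term, gives

$$\mathcal G(v)=\int_\Omega\min\{c,\beta(v-x)^2\}+\int_{J_v\cap\Omega}\Big\{E(v^--x,v^+-x)\,\nu_x+\big(G(x,v^+)-G(x,v^-)\big)\nu_y\Big\}\,d\mathcal H^1.$$

By Proposition 3.1, the vector multiplying $\nu$ has length at most $(v^+-v^-)^\theta$. Thus $\mathcal G(v)\le\mathbb{JF}(\Omega,v)$, and it is enough to prove equality for $v=\widehat S$.

The volume terms agree because $|\widehat S-x|\le1$. On the vertical parts of the jump set we have $\nu=e_1$ and $v^\pm=x\pm1$, and $E(-1,1)=2^\theta$.

On the graph of $\gamma$ over $(0,1)$ the traces are $0$ below and $1$ above. The vector multiplying $\nu$ is

$$\big(E(-x,1-x),R(\mu(x))\big)=\Big(s_\theta(x),\sqrt{1-s_\theta(x)^2}\Big),$$

and by the definition of $\gamma$ this is $\nu$ itself. Over $(-1,0)$ the traces are $0$ below and $-1$ above. The vector is $\big(s_\theta(|x|),-\sqrt{1-s_\theta(|x|)^2}\big)$, which is again $\nu$. We conclude by periodicity. ∎

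### 5.2 Asymmetric minimizers (Theorem 2.4)

In this subsection $C$ depends only on $\theta$. We fix $\lambda\in(0,1/10)$, to be chosen at the end, and take $\delta$ from Lemma 3.4. We assume that $\tau$ is small in terms of $\lambda$ and $\delta$.

Let $P:=\{x:T(x)\le1-2\lambda\}$. If $x\in P$ and $|a|\le\lambda$, then $S_a(x)=S_0(x)+a$ and $|S_a(x)-x|\le1-\lambda$.

*Choice of the center.* By (3.2) and Lemma 3.4, a function that joins $S_0$ to $S_\tau$ has excess at least $(2-6\lambda)\tau^\theta$ in each strip $(2j-1,2j+1)\times\mathbb R$. On the other hand, (3.3) gives $\sigma(\tau)\le(2+\lambda)\tau^\theta$.

Choose odd integers $N_k\to\infty$ such that $m_{N_k}(\tau)\ge N_k(\sigma(\tau)-4^{-k-1})$ for $k\ge1$. For each $N$, take a function that joins $S_0$ to $S_\tau$ and has excess at most $m_N(\tau)+1/N\le N\sigma(\tau)+1/N$ in $Q_N$.

We apply Markov's inequality to the difference between the excess and its lower bound. As $N\to\infty$, we find that:

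- at most a fraction $1/4+o(1)$ of the periods has excess larger than $(2+30\lambda)\tau^\theta$;
- for each fixed $k$, at most a fraction $2^{-k-2}+o(1)$ of the blocks of $N_k$ consecutive periods has excess larger than $N_k(\sigma(\tau)+2^{-k})$.

These fractions add up to at most $1/2$. Given any finite number of the conditions, for large $N$ we can therefore satisfy them all at a period of index $j\in[N/10,9N/10]$, with the blocks centered at that period. We move this period to the origin by $u\mapsto u(\cdot+2j,\cdot)-2j$.

A diagonal argument now gives functions $u_n$ that join $S_0$ to $S_\tau$ and satisfy

$$\operatorname{Exc}((-1,1)\times\mathbb R,u_n)\le(2+30\lambda)\tau^\theta,\tag{5.1}$$

$$\limsup_{n\to\infty}\operatorname{Exc}((-N_k,N_k)\times\mathbb R,u_n)\le N_k(\sigma(\tau)+2^{-k})\qquad\forall k\ge1.\tag{5.2}$$

Let $Q:=(-\frac12,\frac12)\times(0,1)$. By the intermediate value theorem, after a translation in $y$ we may also assume that

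$$\int_Q\min\{\max\{u_n/\tau,0\},1\}=\frac12.\tag{5.3}$$

By Lemma 3.3, this sequence satisfies the assumptions of Proposition 4.2, after any such translation. Hence a subsequence converges, in $L^1_{\rm loc}$ and almost everywhere, to an entire local minimizer $u$. The limit satisfies (5.3) and has finite excess in every vertical strip of bounded width.

*The limit joins two staircases.* Along some sequence $Y\to+\infty$, the translations $u(x,y+Y)$ converge to a function with zero excess, by Propositions 4.1 and 4.2 and Lemma 3.3. This function is a staircase $S_b$. So there are $y_k\to+\infty$ such that $u(x,y_k)\to S_b(x)$ for almost every $x$.

For almost every $x$ we also know that $|S_b(x)-x|<1$, and that the whole vertical slice has finite cost. Lemma 3.4 on the intervals $(y_k,y)$, with a parameter depending on $x$, then gives $u(x,y)\to S_b(x)$ as $y\to+\infty$. The same argument works at $-\infty$. Thus $u$ joins some $S_a$ to $S_b$, and it remains to prove that $a=0$ and $b=\tau$ modulo 2.

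*A splitting inequality.* We use lower semicontinuity in $(-r,r)\times(-Y,Y)$. In the rest of the strip we use (3.2), Lemma 3.4 and Fatou's lemma. Letting $Y\to\infty$ through values for which $u_n(\cdot,\pm Y)\to u(\cdot,\pm Y)$ almost everywhere, we obtain

$$\begin{aligned}\liminf_{n\to\infty}\operatorname{Exc}((-r,r)\times\mathbb R,u_n)\ge{}&\operatorname{Exc}((-r,r)\times\mathbb R,u)\\&+(1-\lambda)\int_{P\cap(-r,r)}\Big(\min\{|S_a-S_0|,\delta\}^\theta+\min\{|S_\tau-S_b|,\delta\}^\theta\Big)dx.\end{aligned}\tag{5.4}$$

Note that $|S_a-S_0|\ge T(a)$ and $|S_\tau-S_b|\ge T(b-\tau)$ everywhere. By (5.1), and (5.4) with $r=1$, we can thus choose representatives with $|a|+|b-\tau|\le C\tau$. For small $\tau$, the integrand in (5.4) is then $|a|^\theta+|\tau-b|^\theta$. We set $A:=a/\tau$ and $B:=b/\tau$.

*The limit carries most of the shift.* Consider the function

$$\Phi(A,Z,B):=|A|^\theta+\min\{|Z-A|,2\}^\theta+\min\{|B-Z|,2\}^\theta+|1-B|^\theta-1.$$

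By strict subadditivity, $\Phi$ is nonnegative and vanishes only at

$$(0,0,0),\qquad(0,0,1),\qquad(0,1,1),\qquad(1,1,1).$$

It is bounded away from zero outside every neighborhood of these points.

For $x\in P\cap(-1,1)$ and $y\in(0,1)$, we apply Lemma 3.4 to the parts of the slice of $u$ below and above $y$, and we average over $y$. Together with (5.1) and (5.4) this yields

$$(1-\lambda)\int_{P\cap(-1,1)}\int_0^1\big(1+\Phi(A,u/\tau,B)\big)\,dy\,dx\le2+30\lambda.$$

Hence $\int_Q\Phi(A,u/\tau,B)\le C\lambda$. For small $\lambda$, the pair $(A,B)$ is therefore close to one of $(0,0)$, $(0,1)$, $(1,1)$. In the first case $u/\tau$ is close to 0 in most of $Q$, and in the third case it is close to 1. Both contradict (5.3). So

$$|A|+|1-B|\to0\quad\text{as }\lambda\to0,\text{ uniformly for the allowed values of }\tau.\tag{5.5}$$

*Conclusion.* The function $u(x+a,y)-a$ joins $S_0$ to $S_{b-a}$. Consequently the excess of $u$ in $(-N_k,N_k)\times\mathbb R$ is at least $m_{N_k-2}(b-a)$. We take $r=N_k$ in (5.4), divide by $N_k$ and let $k\to\infty$. By (5.2), and since $2-6\lambda\ge1$, we get

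$$\sigma(\tau)\ge\sigma(b-a)+\big(|A|^\theta+|1-B|^\theta\big)\tau^\theta.$$

By (5.5) we can apply Proposition 3.5 with $\tau'=b-a$. Together with (3.3), it gives

$$\sigma(\tau)\le\sigma(b-a)+C\big(|A|+|1-B|\big)\tau^\theta.$$

Therefore $|A|^\theta+|1-B|^\theta\le C(|A|+|1-B|)$. Since $\theta<1$, for $\lambda$ small enough this is compatible with (5.5) only if $A=0$ and $B=1$. We fix such a $\lambda$, and this determines $\tau_0$. ∎

### 5.3 Distance from the forcing term (Theorem 2.5)

If $u$ is an entire local minimizer, so is $u(x_0+\cdot)-\langle\xi,x_0\rangle$. Hence statement (1) follows from Proposition 4.1.

Let $\xi=0$ and $\theta>0$. The rescaling $r^{1/(2-\theta)}u(r\,\cdot)$ multiplies both terms of (1.1) by the same factor, so it preserves minimality. Statement (1) gives $r^{1/(2-\theta)}\|u\|_\infty\le C$ for every $r>0$, and hence $u=0$.

Let $\xi=0$ and $\theta=0$. By the coarea formula, for almost every $\lambda>0$ the set $A:=\{|u|>\lambda\}$ has locally finite perimeter and reduced boundary essentially contained in $J_u$. Replacing $u$ by 0 in $A\cap B_r$ creates new jump points only on $A\cap\partial B_r$. Thus

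$$\beta\lambda^2|A\cap B_r|\le\alpha\,\mathcal H^{d-1}(A\cap\partial B_r)=\alpha\frac{d}{dr}|A\cap B_r|\qquad\text{for almost every }r.$$

If $|A|>0$, then $|A\cap B_r|$ grows exponentially, which is impossible. ∎

### 5.4 Exotic blow-ups (Theorem 2.6)

Statement (1), and the minimality of the limits, hold for every choice of the centers by Proposition 4.3. We have to choose the centers so that no limit is a staircase.

*An order parameter.* Take $p,q\in C_c^\infty(\mathbb R)$ with $\sum_{n\in\mathbb Z}p(t+2n)\equiv1/2$ and $\int_{\mathbb R^{d-1}}q(|z'|^2)\,dz'=1$. For $\xi\ne0$, let $e:=\xi/|\xi|$, let $H,V$ be given by (2.1), and define

$$k(\xi):=\frac{\pi e}{H},\qquad\mathcal K_\xi(z):=\frac{1}{VH^d}\,p\Big(\frac{\langle e,z\rangle}{H}\Big)\,q\Big(\frac{|z|^2-\langle e,z\rangle^2}{H^2}\Big)\exp\big(-i\langle k(\xi),z\rangle\big).$$

This kernel is smooth in $(\xi,z)$. Fix $\vartheta\in(0,1/\pi)$. For an entire local minimizer $w$ with slope $\xi$, set

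$$Z_w(y):=\int\big(w(y+z)-\langle\xi,y+z\rangle\big)\mathcal K_\xi(z)\,dz,\qquad j_w:=\frac{\operatorname{Im}(\overline{Z_w}\nabla Z_w)}{\max\{|Z_w|,\vartheta\}^2}.$$

For the staircase with phase $\tau$, the number $Z_w(y)$ is a first Fourier coefficient of a sawtooth function. A direct computation gives

$$Z_w(y)=\frac i\pi\exp\big(i\langle k(\xi),y\rangle-i\pi\tau\big),\qquad j_w\equiv k(\xi).\tag{5.6}$$

*All minimizers have the same average wave vector.* We claim that

$$\lim_{r\to\infty}\frac1{|B_r|}\int_{B_r}|j_w-k(\xi)|\,dy=0,\tag{5.7}$$

uniformly among entire local minimizers $w$ with $\xi$ in a compact subset of $\mathbb R^d\setminus\{0\}$.

By rotation and scaling, we may assume that the parameters are normalized. Theorem 2.5 gives $|w-S_0(y_1)|\le C$ and $|j_w|\le C$. Comparing $w$ with the function equal to $S_0(y_1)$ in $B_r$ and to $w$ outside, we find that $\operatorname{Exc}(B_r,w)\le Cr^{d-1}$.

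For every $\delta>0$ there exists $n$ such that $\operatorname{Exc}(B_n(y),w)\le1/n$ implies $|j_w(y)-k|\le\delta$. Indeed, by Propositions 4.1 and 4.2 and Lemma 3.3, a sequence of counterexamples translated to $y=0$ would have a subsequence converging to a staircase, in contradiction with (5.6).

By Fubini's theorem, the points $y\in B_r$ with $\operatorname{Exc}(B_n(y),w)>1/n$ form a set of measure at most $n|B_n|\operatorname{Exc}(B_{r+n},w)=O(r^{d-1})$. This proves (5.7).

*The macroscopic wave vector.* Let $U$ be a ball centered at $x_0$ such that $\overline U\subset\Omega$ and $\nabla f\ne0$ in $\overline U$. For small $\varepsilon$, we define in a neighborhood of $\overline U$

$$Z_\varepsilon(x):=\int\frac{(u_\varepsilon-f)(x+\omega z)}{\omega}\,\mathcal K_{\nabla f(x)}(z)\,dz,\qquad j_\varepsilon:=\frac{\omega\operatorname{Im}(\overline{Z_\varepsilon}\nabla Z_\varepsilon)}{\max\{|Z_\varepsilon|,\vartheta\}^2}.$$

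Suppose that a sequence of blow-ups with centers $x_n\to x_*\in\overline U$ converges to $w$. Write $\omega_n$ for the corresponding scales. After the change of variable $z\mapsto z-y$, the variable $y$ appears in $Z_{\varepsilon_n}(x_n+\omega_ny)$ only through the kernel. Since $f\in C^2$, these functions converge to $Z_w$ in $C^1_{\rm loc}$.

Proposition 4.3 and (5.7) therefore imply

$$\lim_{r\to\infty}\ \limsup_{\varepsilon\to0^+}\ \sup_{x\in\overline U}\ \frac1{|B_r|}\int_{B_r}\big|j_\varepsilon-k(\nabla f)\big|(x+\omega y)\,dy=0.$$

Integrating over $x\in U$, we conclude that $j_\varepsilon\to k(\nabla f)$ in $L^1_{\rm loc}(U)$.

*The obstruction.* Assume that $|Z_\varepsilon|\ge\vartheta$ in $U$ along a sequence $\varepsilon\to0^+$. Since $U$ is simply connected, $Z_\varepsilon$ has a $C^1$ argument, and $j_\varepsilon=\omega\nabla\arg Z_\varepsilon$. The limit $k(\nabla f)$ is then curl-free.

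For $\theta=1/2$, formula (2.1) shows that $k(\xi)$ is a positive constant times $|\xi|^{-2/5}\xi$. Moreover,

$$d\big(|\nabla f|^{-2/5}\,df\big)=-\tfrac25|\nabla f|^{-12/5}\,(\nabla^2f\,\nabla f)\wedge\nabla f.$$

This does not vanish in the nonempty set $U\cap D_f$, which is a contradiction.

Hence, for every $U$ and $\vartheta$ as above and all small $\varepsilon$, there is a point of $U$ where $|Z_\varepsilon|<\vartheta$. Letting $\vartheta$ and the radius of $U$ tend to zero slowly, we find centers $x_\varepsilon\to x_0$ with $Z_\varepsilon(x_\varepsilon)\to0$. Every limit $w$ of the corresponding blow-ups satisfies $Z_w(0)=0$. By (5.6), it is not a staircase. ∎

## 6 Proofs of the technical results

### 6.1 Proof of Proposition 3.1

*The function $R$.* We have $R(\mu)^2=1-E_\mu^2$, where $E_\mu:=E_0-\beta\mu^2$ and $E_0:=K/2+\beta/4$. Since

$$1-\frac K2=\frac K2(2^\eta-1)\ge\frac{2\log2}{3}\beta,$$

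we have $1-E_0\ge\beta/5$. In particular $s_\theta\le E_0<1$, and

$$0\le\frac{R'}{R}=\frac{2\beta\mu E_\mu}{1-E_\mu^2}\le\frac{\beta\mu}{1-E_\mu}\le\frac{\mu}{1/5+\mu^2}\le2.\tag{6.1}$$

Moreover $R''=2\beta R^{-3}(3E_\mu-E_\mu^3-2E_0)$. The last factor is smallest at $\mu=1/2$, where it equals $\frac K2(1-4^{-\eta}-\frac34\eta)$. This is nonnegative, because $1-4^{-\eta}$ is concave in $\eta\in[0,1]$. So $R$ is convex.

Finally, $R(1/2)^2=\frac{K^2}4(4^\eta-1)$. From $2^\eta\le1+\eta$ and $\eta\le1$ we obtain

$$R(1/2)^2\le\tfrac{K^2}4\,\eta(3-\theta)\le\tfrac34\eta K^2.\tag{6.2}$$

*A lower bound for $\rho$.* We claim that, for $-1\le a<b\le1$,

$$\rho(a,b)\ge T(\Delta)\,R(\mu_*),\qquad\mu_*:=\min\Big\{\frac12,\ |m|+\frac{|\Delta-1|}2\Big\}.\tag{6.3}$$

By symmetry we may assume that $m\ge0$.

Let first $\Delta\le1$ and $a\le0$, so that $\mu_*=a+1/2$. We regard

$$A:=E(a,a+\Delta)/\Delta=c-\beta(a^2+a\Delta+\Delta^2/3)$$

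as a function of $\Delta\in(0,1]$. Then $A\ge0$, $A'\ge-2\beta\Delta/3$ and $A\Delta\le\Delta^\theta\le1$. Consequently

$$\frac d{d\Delta}\frac{\rho(a,a+\Delta)^2}{\Delta^2}=-2\eta\Delta^{-2\eta-1}-2AA'\le-2\eta+\eta K\le0.$$

Hence $\rho(a,b)\ge\Delta\,\rho(a,a+1)=\Delta R(\mu_*)$. If instead $a>0$, then $\rho(a,b)\ge\rho(0,\Delta)\ge\Delta R(1/2)$.

Let now $1\le\Delta<2$, the case $\Delta=2$ being trivial. Write $\Delta=2t=2-s$ and $m=s\mu$, with $\mu\in[0,1/2]$. Then $\mu_*=s\mu+(1-s)/2$. For fixed $\mu$, formula (3.1) gives

$$\frac{\rho}{s}=\frac K2\sqrt{F_1(t)F_2(t)},$$

where

$$F_1(t):=\frac{h(t)}{(1-t)^2}+6\eta\mu^2t,\qquad F_2(t):=2t^\theta-h(t)-6\eta\mu^2t(1-t)^2.$$

Both factors are nonnegative, and we claim that they are concave in $[1/2,1]$. For $F_1$, we use $h(1)=h'(1)=0$ to write

$$\frac{h(t)}{(1-t)^2}=\int_0^1(1-r)\,h''(1-r+rt)\,dr,$$

and we observe that $h''(t)=\eta(3t-\theta t^{\theta-2})$ is concave. For $F_2$, we have

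$$F_2''=-\theta\eta t^{\theta-2}-3\eta t+6\eta\mu^2(4-6t)\le0,$$

because $6\mu^2(4-6t)\le3/2\le3t$.

The geometric mean of two nonnegative concave functions is concave. Therefore $\rho/s$ is a concave function of $s\in(0,1]$. It equals $R(\mu)$ at $s=1$. Its limit as $s\to0$ is at least $\frac K2\sqrt{\eta(3-\theta)}$, and hence at least $R(1/2)$ by (6.2). Since $R$ is convex,

$$\rho/s\ge sR(\mu)+(1-s)R(1/2)\ge R(\mu_*).$$

This proves (6.3).

*Pairs in $[-1,1]$.* Let $\mu:=\mu(x)$. The function $T$ is 1-Lipschitz, 2-periodic, and even with respect to the integer closest to $x$. Thus

$$|T(x+b)-T(x+a)|\le\min\{T(\Delta),\ 1-2\mu+2|m|\}.$$

If $\mu\le\mu_*$, we conclude by (6.3) and the monotonicity of $R$. Otherwise $r:=\mu-\mu_*>0$ and $\mu_*=|m|+|\Delta-1|/2$, so that

$$1-2\mu+2|m|=T(\Delta)-2r\le T(\Delta)e^{-2r}.$$

Since $R(\mu)\le R(\mu_*)e^{2r}$ by (6.1), we conclude again by (6.3).

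*The remaining pairs.* The function $z\mapsto G(x,x+z)$ takes one and the same value for all $|z|\ge1$. By symmetry it is enough to consider $-1<a<1<b$, and to show that $\rho(a,b)\ge D$, where $D:=|G(x,x+1)-G(x,x+a)|$. We already know that $\rho(a,1)\ge D$.

For $b\ge1$ we have $\psi'(b)\le\psi'(1)=\theta K/2$, and therefore

$$\partial_b\,\rho(a,b)^2\ge2\theta\Delta^\theta(\Delta^{-\eta}-2^{-\eta}).$$

So $\rho(a,\cdot)$ is nondecreasing in $[1,a+2]$. It is also nondecreasing for $b\ge z_*$, where $\psi$ is constant.

It remains to treat the range $a+2\le b\le z_*$. There $\Delta\ge2$ and $m\ge a+1$, and (3.1) and (6.2) give

$$\rho^2\ge\beta\Delta m^2\,\Delta^\theta\ge\tfrac32\eta K^2(a+1)^2\ge R(1/2)^2(a+1)^2\ge D^2.$$

In the last step we used that $G(x,x+1)=G(x,x-1)$. ∎

### 6.2 Proof of Proposition 3.5

*The transformation.* Let $\Lambda$ be the continuous function that is affine in $[0,\tau']$ and in $[\tau',2]$, and satisfies

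$$\Lambda(0)=0,\qquad\Lambda(\tau')=\tau,\qquad\Lambda(z+2)=\Lambda(z)+2.$$

Then $|\Lambda'-1|\le\epsilon$. Set $\Xi(x):=\Lambda(x+1)-1$.

Given $u$ that joins $S_0$ to $S_{\tau'}$, we define $v$ by $v(\Xi(x),y):=\Lambda(u(x,y))$. Then $v$ joins $S_0$ to $S_\tau$, and the change of variable maps $Q_N$ onto itself. It is enough to prove that $\operatorname{Exc}(Q_N,v)\le(1+C\epsilon)\operatorname{Exc}(Q_N,u)$.

For fixed $x$, the map $\ell(z):=\Lambda(x+z)-\Xi(x)$ sends $u-x$ to $v-\Xi(x)$. It satisfies $|\ell'-1|\le\epsilon$ and $\ell(\pm1)=\pm1$, and hence

$$|\ell(z)-z|\le\epsilon\min\{|z-1|,|z+1|\}.\tag{6.4}$$

*The volume term.* We have $W(z)\ge\kappa(|z|-1)_+^2$ and $|W'(z)|\le C(|z|-1)_+$. By (6.4), $W(\ell(z))\le(1+C\epsilon)W(z)$. The Jacobian is at most $1+\epsilon$.

*The jump term.* We denote with a hat the quantities computed at $(\ell(a),\ell(b))$. We claim that $|\hat g-g|\le C\epsilon g$.

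In $\mathcal N$ this follows from Lemma 3.2 and (6.4), because $|\nabla g|$ is bounded by a multiple of the distance from $(-1,1)$. Outside $\mathcal N$, we observe that $\tilde\psi\circ\ell-\tilde\psi$ and its derivative are bounded by $C\epsilon$. So $|\hat g-g|\le C\epsilon\Delta^\theta\le C\epsilon g$.

The jump density of $u$ is $\Delta^\theta(1-\nu_x)+g\nu_x$. The jump density of $v$, pulled back to $J_u$, is

$$\hat\Delta^\theta\Big(\sqrt{\nu_x^2+(\Xi')^2\nu_y^2}-\nu_x\Big)+\hat g\,\nu_x.$$

If $\nu_x\ge0$, both summands are nonnegative. Each grows by a factor at most $1+C\epsilon$, as one sees for the first one by rationalizing the difference. If $\nu_x<0$, the density of $u$ is at least $\Delta^\theta$, and it changes by at most $C\epsilon\Delta^\theta$. ∎

### 6.3 Proof of Propositions 4.1 and 4.2

*The energy bound.* Let $\mathcal E(r):=\mathbb{JF}(B_r,u)$. Replacing $u$ by 0 in $B_r$ gives

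$$\mathcal E(r)\le C+\alpha\int_{\partial B_r}|u|^\theta\qquad\text{for almost every }r\le2.$$

Given $3/2\le r_1<r_2\le2$, we choose $r\in(r_1,r_2)$ at which $\int_{\partial B_r}u^2$ does not exceed its average. The inequalities of Hölder and Young yield

$$\mathcal E(r_1)\le C+C\Big(\frac{1+\mathcal E(r_2)}{r_2-r_1}\Big)^{\theta/2}\le\frac14\mathcal E(r_2)+\frac C{r_2-r_1}.$$

Iterating along the radii $2-2^{-k-1}$, and recalling that $\mathcal E(2)$ is finite, we obtain $\mathcal E(3/2)\le C$.

*The pointwise bound.* We use De Giorgi's iteration. Let $M\ge2|\xi|+1$, $\lambda\in[M,2M]$ and $\varphi:=(|u|-\lambda)_+$. We compare $u$ with the function obtained by truncating it at $\pm\lambda$ in $B_r$.

The integrand of the fidelity term decreases by at least $\varphi^2+\varphi$. The truncated jumps have height at most $4M$. By concavity, the jump density therefore decreases by at least $\theta(5M)^{\theta-1}$ times the jump height of $\min\{\varphi,M\}$. Hence, for almost every $r\in(1,3/2)$,

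$$\int_{B_r}\varphi^2+M^{\theta-1}\|\min\{\varphi,M\}\|_{BV(B_r)}\le C\int_{\partial B_r}\varphi^\theta.\tag{6.5}$$

Set

$$r_k:=1+2^{-k-1},\qquad\lambda_k:=(2-2^{-k})M,\qquad Y_k:=\int_{B_{r_k}}(|u|-\lambda_k)_+^\theta.$$

We apply (6.5) with $\lambda=\lambda_k$ and with $r\in(r_{k+1},r_k)$ chosen so that the right-hand side is at most $C2^kY_k$. By the Sobolev inequality,

$$|\{|u|>\lambda_{k+1}\}\cap B_{r_{k+1}}|\le(C4^kY_k)^{d/(d-1)}.$$

Hölder's inequality then gives

$$Y_{k+1}\le C^{k+1}Y_k^{\,p},\qquad p:=\frac\theta2+\Big(1-\frac\theta2\Big)\frac d{d-1}>1,$$

with $C$ independent of $M$. Moreover $Y_0\le M^{\theta-2}\int_{B_{3/2}}u^2\le CM^{\theta-2}$. So $Y_k\to0$ when $M$ is a sufficiently large universal constant, and $|u|\le2M$ in $B_1$. This proves Proposition 4.1.

*Limits of almost minimizers.* The compactness and semicontinuity theorems in $SBV$ [2, Theorems 4.7 and 4.8] apply to the truncations of $u_n$. Together with the local $L^2$ bound, they give a subsequence converging in $L^1_{\rm loc}$ to an admissible $u$.

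Let $v$ be a competitor equal to $u$ outside $B_{r_0}$. For almost every $r>r_0$ and large $n$, we compare $u_n$ with the function equal to $v$ in $B_r$ and to $u_n$ outside. This gives

$$\mathbb{JF}(B_r,u_n)\le\mathbb{JF}(B_r,v)+\alpha\int_{\partial B_r}|u_n-u|^\theta+\delta_n.$$

By Fatou's lemma, for almost every $r$ the boundary integral tends to zero along a subsequence. Lower semicontinuity yields $\mathbb{JF}(B_r,u)\le\mathbb{JF}(B_r,v)$, which proves Proposition 4.2. ∎

### 6.4 Proof of Proposition 4.3

We drop the index from $\varepsilon_n$. Set

$$\mathbb{RPM}_\varepsilon(A,w):=\int_A\Big\{\varepsilon^6|\nabla^2w|^2+\frac{\log(1+|\nabla w|^2)}{\omega^2}\Big\},\qquad\mathbb F_n(A,w):=\mathbb{RPM}_\varepsilon(A,w)+\beta\int_A(w-f_n)^2,$$

where $f_n$ is the blow-up of $f$. The functions $f_n$ converge to $\langle\nabla f(x_*),y\rangle$ locally uniformly.

The blow-up $w_n$ of $u_\varepsilon$ minimizes $\mathbb F_n$ in the rescaled domain. Comparison with zero shows that its total energy is at most $\beta\omega^{-d-2}\|f\|_{L^2}^2$. For small $\varepsilon$ this is at most $\varepsilon^{-N}$, with $N:=d+3$.

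*Two estimates for thin layers.* Let $A:=B_{r_2}\setminus\overline{B_{r_1}}$, where $r_1\ge1$ and $s:=r_2-r_1\le1$. Fix a smooth function $\chi:\mathbb R\to[0,1]$ that equals 0 on $(-\infty,0]$ and 1 on $[1,\infty)$. For $\ell\le s/2$ and $r\in(r_1,r_1+s/2)$, set

$$\chi_{r,\ell}(y):=\chi\big((|y|-r)/\ell\big),\qquad L_{r,\ell}:=B_{r+\ell}\setminus B_r.$$

We write $\operatorname{Av}$ for the average over these values of $r$. Each point belongs to $L_{r,\ell}$ for at most a fraction $2\ell/s$ of them. We also have the interpolation inequality

$$\ell^{-2}\int_A|\nabla\varphi|^2\le C\int_A\big(\ell^{-4}\varphi^2+|\nabla^2\varphi|^2\big).$$

For $\ell=t\varepsilon^2$, these two facts give

$$\operatorname{Av}\ \varepsilon^6\int_{L_{r,\ell}}|\nabla^2(\chi_{r,\ell}\varphi)|^2\le\frac Cs\Big(t^{-3}\int_A\varphi^2+t\varepsilon^2\cdot\varepsilon^6\int_A|\nabla^2\varphi|^2\Big).\tag{6.6}$$

Next, suppose that $\int_\Sigma|\nabla\varphi|^2\le\varepsilon^{-N'}$ on some set $\Sigma$. By Jensen's inequality, and since $z\log(1+\varepsilon^{-N'}/z)$ increases with $z$,

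$$\frac1{\omega^2}\int_\Sigma\log(1+|\nabla\varphi|^2)\le\frac{|\Sigma|+\varepsilon^3}{\omega^2}\log\big(1+\varepsilon^{-N'-3}\big)\le C\Big(\frac{|\Sigma|}{\varepsilon^2}+\varepsilon\Big).\tag{6.7}$$

All the competitors below satisfy this assumption for a fixed $N'$, by the a priori bound and interpolation.

*Improvement of the energy bound.* We follow the scheme of [5, Proposition 6.5]. Fix $r_*\ge1$, and let $\mathcal E(r):=\mathbb F_n(B_r,w_n)$. We compare $w_n$ with $\chi_{r,\ell}w_n$, where $\ell=t\varepsilon^2$ and $t\ge1$. From (6.6) and (6.7), for $r_*\le r_1<r_2\le r_*+1$ we obtain

$$\mathcal E(r_1)\le\frac Cs\big(t^{-3}+t\varepsilon^2\big)\big(1+\mathcal E(r_2)\big)+Ct.$$

We use this inequality with consecutive radii $\varrho_k:=r_*+1-2^{-k}$ and with $t=M2^k$, for $k\le k_\varepsilon:=\lceil\log_4(1/\varepsilon)\rceil$. The condition $\ell\le s/2$ holds for small $\varepsilon$.

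The coefficient of $\mathcal E(\varrho_{k+1})$ is at most $C(M^{-3}+M\varepsilon)$. This is less than $4^{-N}$ if we first choose $M$ large and then $\varepsilon$ small. Hence

$$\mathcal E(\varrho_k)\le4^{-N}\mathcal E(\varrho_{k+1})+C2^k,$$

and finally

$$\mathcal E(r_*)\le4^{-Nk_\varepsilon}\varepsilon^{-N}+C\le C.$$

By Proposition A.1, a subsequence of $w_n$ converges in $L^1_{\rm loc}$ to an admissible $w$. Moreover $\mathbb{JF}(B_r,w)\le\liminf_n\mathbb F_n(B_r,w_n)$ for every $r$.

*Minimality of the limit.* Let $v$ be a competitor equal to $w$ outside $B_{r_0}$, and let $1\le r_0<r_1<r_2<r_3<r_0+1$. Let $v_n$ be a recovery sequence for $v$ in $B_{r_3}$, as in Proposition A.1.

In $B_{r_3}\setminus B_{r_0}$ the difference $\varphi:=w_n-v_n$ tends to 0 in $L^1$, and both $\int\varphi^2$ and $\varepsilon^6\int|\nabla^2\varphi|^2$ are bounded. We do not know that $\varphi\to0$ in $L^2$, and for this reason we glue with two different widths. Fix $M>1$, and set $\ell_1:=\varepsilon^2/M$ and $\ell_2:=M\varepsilon^2$. In the rest of the proof $C$ does not depend on $M$.

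Cover $A$ by a grid of cubes of side $\ell_2$. Call a cube $Q$ *bad* if $\int_Q\varphi^2>M^{-4}|Q|$. The Poincaré inequality modulo affine functions gives

$$\frac1{|Q|}\int_Q\varphi^2\le C\Big(\frac1{|Q|}\int_Q|\varphi|\Big)^2+\frac{C\ell_2^4}{|Q|}\int_Q|\nabla^2\varphi|^2.$$

Since $\varphi\to0$ in $L^1$ and $\ell_2^4\int|\nabla^2\varphi|^2\to0$, the total measure of the bad cubes tends to 0.

Take a smooth function $\zeta$ with values in $[0,1]$ that vanishes on the bad cubes, equals 1 at distance larger than $\ell_2$ from them, and satisfies $|\nabla^k\zeta|\le C\ell_2^{-k}$ for $k=1,2$. The functions $\varphi_1:=\zeta\varphi$ and $\varphi_2:=(1-\zeta)\varphi$ satisfy

$$\int_A\varphi_1^2\le CM^{-4},\qquad\int_A\varphi_2^2\le C,\qquad\varepsilon^6\int_A|\nabla^2\varphi_i|^2\le C(M^{-4}\varepsilon^{-2}+1).\tag{6.8}$$

Now consider

$$\tilde w:=v_n+\chi_{r,\ell_1}\varphi_1+\chi_{r,\ell_2}\varphi_2,\qquad\Sigma_r:=L_{r,\ell_1}\cup\big(L_{r,\ell_2}\cap\operatorname{supp}(1-\zeta)\big).$$

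This function equals $v_n$ in $B_r$, and equals $w_n$ outside $B_r\cup\Sigma_r$. The minimality of $w_n$ gives

$$\mathbb F_n(B_r,w_n)\le\mathbb F_n(B_r,v_n)+\mathbb F_n(\Sigma_r,\tilde w).$$

We estimate the average over $r$ of the last term.

- *Second derivatives.* We apply (6.6) to $\varphi_1$ with $t=1/M$, and to $\varphi_2$ with $t=M$. By (6.8), the two contributions are at most $C/M+o(1)$ and $CM^{-3}+o(1)$. The terms $\nabla^2v_n$ and $\nabla^2\varphi_1$ in $L_{r,\ell_2}$ add at most $CM^{-3}+o(1)$.
- *Logarithm.* We have $\operatorname{Av}|\Sigma_r|\le C\varepsilon^2\big(M^{-1}+M|\operatorname{supp}(1-\zeta)|\big)$. By (6.7), this term contributes at most $C/M+o(1)$.
- *Fidelity term.* It contributes $O(\ell_2)$, because $|\tilde w|\le|v_n|+|\varphi|$.

It follows that

$$\mathbb{JF}(B_{r_1},w)\le\mathbb{JF}(B_{r_3},v)+C/M.$$

We conclude by letting first $M\to\infty$ and then $r_3\to r_0$. ∎

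## 7 Future perspectives and open problems

Our proof of Theorem 2.4 needs a small shift in order to show that a single transition is cheaper than several distant ones. It also needs $\theta>0$.

**Open problem 1 (All shifts).** *Determine whether $S_0$ and $S_\tau$ are joined by an entire local minimizer for every $\tau\in(0,1)$ and every $\theta\in[0,1)$.*

Theorem 2.4 shows that a classification must contain a continuous parameter besides translations. The following question is a natural first step.

**Open problem 2 (Structure in the plane).** *Determine whether, for $d=2$, every exotic minimizer joins two different staircases.*

Finally, Theorem 2.6 does not say which exotic minimizers occur.

**Open problem 3 (Identification of the defects).** *Determine whether the bi-staircase, or the minimizers of Theorem 2.4, are limits of blow-ups of minimizers of (1.2).*

## A Appendix

The following facts are essentially known; see [3] and [9]. We derive the version that we need from two published results.

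- In dimension one, $\mathbb{RPM}_\varepsilon$ Gamma-converges in $L^p$, for every finite $p\ge1$, to $\alpha_0$ times the sum of the square roots of the jump heights. Sequences with bounded energy and bounded $L^2$ norm are relatively compact in $L^2$ [5, Theorem 3.2 and Remark 3.3].
- Let $\mathbb J(B,v):=\int_{J_v\cap B}(v^+-v^-)^{1/2}\,d\mathcal H^{d-1}$, where $B$ is a ball. A bounded pure jump function $v$ with $\mathbb J(B,v)<\infty$ is the $L^1$ limit of pure jump functions $v_k$ with $\mathbb J(B,v_k)\to\mathbb J(B,v)$, whose jump sets lie in finitely many facets of polytopes [3, Lemma 4.1].

**Proposition A.1 (Compactness and Gamma-convergence).** *Let $B$ be a ball, and let $\varepsilon_n\to0^+$.*

1. *If $\mathbb{RPM}_{\varepsilon_n}(B,w_n)+\int_Bw_n^2$ is bounded, then a subsequence converges in $L^1(B)$ to a pure jump function $w$. Along this subsequence, $\alpha_0\mathbb J(B,w)\le\liminf_n\mathbb{RPM}_{\varepsilon_n}(B,w_n)$.*
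2. *For every pure jump function $v\in L^2(B)$ there exist $v_n\in H^2(B)$ such that $v_n\to v$ in $L^2(B)$ and $\limsup_n\mathbb{RPM}_{\varepsilon_n}(B,v_n)\le\alpha_0\mathbb J(B,v)$.*

*Proof. Compactness.* The energy controls the integral of the energies of the one-dimensional slices in any direction $e$. The lines on which the energy plus the squared $L^2$ norm exceeds $M$ have measure at most $C/M$.

On the other lines we use the one-dimensional result, together with the inequality

$$\int|z(t+s)-z(t)|^{1/2}\,dt\le|s|\,\mathbb J(z),$$

which holds for pure jump functions $z$ of one variable. By the reverse Fatou lemma, for $B'\Subset B$ and small $s$ we get

$$\limsup_{n\to\infty}\int_{B'}\min\{1,|w_n(y+se)-w_n(y)|\}\,dy\le CM|s|+C/M.$$

Choose $M=|s|^{-1/2}$ and average over the translations. It follows that, for large $n$, the function $\arctan w_n$ is within $C\sqrt\delta$ in $L^1(B')$ of its mollification at scale $\delta$. So a subsequence converges almost everywhere. By the $L^2$ bound, it converges in $L^1(B)$.

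*Lower bound.* Fatou's lemma and the one-dimensional result show that almost all slices of $w$ are pure jump functions, with integrable energy. Hence $w$ is a pure jump function. They also show that, in each open subset of $B$, the lower limit of the energies is at least $\alpha_0\int_{J_w}(w^+-w^-)^{1/2}|\langle\nu,e\rangle|\,d\mathcal H^{d-1}$. The usual localization with respect to $e$ gives the claim, as in [3, Section 5].

*Recovery sequences.* By truncation, the density result and a diagonal argument, we may assume that $v$ is constant on each cell of a finite arrangement of hyperplanes.

Across a facet with jump height $\Delta$, we use the cubic transition of width $\varepsilon^2\sqrt{3\Delta}$ with zero derivative at its ends. Its energy per unit area is at most

$$\frac{12\Delta^2}{(3\Delta)^{3/2}}+4\sqrt{3\Delta}+o(1)=\alpha_0\sqrt\Delta+o(1).$$

Within distance $\delta$ of the faces of dimension $d-2$, we pass by means of a fixed cutoff to the mollification of $v$ at scale $\varepsilon^2$. Both functions are uniformly bounded and equal $v$ outside an $O(\varepsilon^2)$-neighborhood of $J_v$. Their derivatives of order $k=1,2$ are $O(\varepsilon^{-2k})$. Hence this region contributes $O(\delta)$ in the limit, and we conclude by a diagonal argument as $\delta\to0$. ∎
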